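\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bT}{\bar\Theta}

\begin{document}
\title{\Large\bf Sharp propagation of chaos for mean-field forward-backward systems\\ without a master equation}
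\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider particle approximations of mean-field forward-backward stochastic differential equations with random coefficients, common noise, and interaction through the states, the backward values and the diagonal martingale integrands. The system may be decoupled, or fully coupled and monotone, on any time horizon. We use no decoupling field, Markov property or ellipticity. When the diffusion coefficient does not depend on the martingale integrand, the law of $m$ out of $n$ particles is within $O(m/n)$ of its limit in a smooth metric on path space, for all $m\le n$. For smooth data we obtain a complete expansion in powers of $1/n$, and $m$-particle cumulants of order $n^{1-m}$. These orders are optimal. When the diffusion coefficient depends on the integrand, as in volatility control, the weak error is still $o(n^{-1/2})$ and a central limit theorem holds, but the order $1/n$ fails: every exponent in $(1/2,1)$ occurs.

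\medskip
\noindent{\bf Key words:} propagation of chaos; forward-backward stochastic differential equations; random coefficients; weak error expansion; size of chaos; volatility control.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 60H10; Secondary 60F05, 60K35, 91A16.

\section{Introduction}

Backward propagation of chaos asks how well a large system of interacting backward equations is described by independent copies of a mean-field equation. Coupling arguments give an error of order $n^{-1/2}$. For laws one expects the finer order $1/n$, as in the forward theory. For backward systems the known route to this order passes through a classical solution of the master equation. That route is closed when the coefficients are general random fields, which is the usual setting of BSDE theory.

This paper obtains the sharp rates without a master equation. We expand the solution directly in the independent noises of the particles, and control the remainder by the $L^2$ stability of the particle system. The argument applies to fully coupled systems and can be iterated to every order. It also shows where the order $1/n$ stops being true.

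\subsection{The interacting system and its limit}

Let $\omega^j=(\xi^j,W^j)$, $j\ge0$, be independent. Each consists of an initial variable with values in a Polish space and an independent Brownian motion. The pairs with $j\geq1$ are identically distributed, and $\omega^0$ is the common noise. Filtrations are generated by these variables and augmented. Let $q$ be the dimension of $B^i=(W^i,W^0)$, and write $\theta=(x,y,z)\in\R^d\times\R^k\times\R^{k\times q}$.

Fix $T>0$ and a separable Hilbert space $\cH$. For $F\in\{b,\sigma,f\}$ we are given progressively measurable maps
\[
F(t,\omega^0,\omega,\theta,a),\quad a\in\cH,\qquad\text{and}\qquad \kappa_F(t,\omega^0,\omega,\theta)\in\cH .
\]
We are also given measurable terminal maps $h(\omega^0,\omega,x,a)$ and $\kappa_h(\omega^0,\omega,x)$. The letter $F$ will range over all four coefficients, with $h$ always evaluated at time $T$. We suppress $t$ and $\omega^0$, and a superscript $i$ means evaluation at $\omega=\omega^i$. With $\Theta^i=(X^i,Y^i,Z^i)$, the particle system is
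\begin{equation}\label{particles}
\begin{aligned}
dX^i&=b^i(\Theta^i,A^n_b)\,dt+\sigma^i(\Theta^i,A^n_\sigma)\,dB^i, & X^i_0&=x_0(\xi^0,\xi^i),\\
dY^i&=-f^i(\Theta^i,A^n_f)\,dt+Z^i\,dB^i+\sum_{j\ne i}Z^{i,j}dW^j,\qquad & Y^i_T&=h^i(X^i_T,A^n_h),
\end{aligned}
\end{equation}
where $1\le i,j\le n$ and
\[
A_F^n=\frac1n\sum_{j=1}^n\kappa_F^j(\Theta^j).
\]
The limit $\bT^i$ is a function of $(\omega^0,\omega^i)$. It solves the same equations without the terms $Z^{i,j}$, and with $A^n_F$ replaced by $\bar A_F=\E[\kappa_F^1(\bT^1)\mid\omega^0]$.

This form of interaction includes nonlinear functions of finitely many statistics of the joint law of $(X,Y,Z)$. Through the Fourier transform it also includes smooth convolution kernels.

\subsection{Main results and method}

The coefficients have bounded Lipschitz derivatives in $(\theta,a)$ and need only be measurable in the noise. We treat three classes: decoupled systems, monotone fully coupled systems, and general coupled systems on a short horizon. The precise hypotheses are in Section \ref{sec3}.

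\paragraph{The sharp rate on path space.}
Let $\mathsf d_{m,n}$ be the distance between the laws of $(\Theta^1,\dots,\Theta^m)$ and $(\bT^1,\dots,\bT^m)$, tested against path functionals with bounded Lipschitz derivative. If $\sigma$ does not depend on the integrand $Z$, then
\[
\mathsf d_{m,n}\le C\,\frac mn,\qquad 1\le m\le n
\]
(Theorem \ref{weak}). This follows from a strong expansion,
\[
\Theta^i=\bT^i+\frac1n\sum_{j\ne i}V(\omega^0,\omega^i,\omega^j)+O_{L^2}\Big(\frac1n\Big),
\]
which covers the whole matrix of integrands (Theorem \ref{first}). We deduce a central limit theorem, and the rate $m/n$ for open-loop Nash equilibria of displacement monotone games with random coefficients and degenerate noise.

\paragraph{Higher-order estimates.}
Suppose in addition that the coefficients are smooth, and Lipschitz in the Brownian paths. Theorem \ref{all} gives, for every $L$ and all smooth path functionals,
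\begin{gather*}
\E\varphi(\Theta^1,\dots,\Theta^m)=\sum_{l=0}^{L-1}\frac{c_l}{n^l}+O(n^{-L}),\\
\E\big|\operatorname{cum}\big(\varphi_1(\Theta^1),\dots,\varphi_m(\Theta^m)\mid\omega^0\big)\big|=O(n^{1-m}),
\end{gather*}
where $\operatorname{cum}$ denotes the joint cumulant. To our knowledge both statements are new even for decoupled equations with deterministic coefficients.

\paragraph{Anomalous rates.}
If a monotone system has $\sigma$ depending on $Z$, we still have $\mathsf d_{m,n}=o(n^{-1/2})$ for fixed $m$. No better power holds in general. For each $\gamma\in(1/2,1)$, Theorem \ref{anom} constructs a scalar monotone system, smooth in $(\theta,a)$, for which
\[
\E Y^1_0-\E\bar Y^1_0\asymp n^{-\gamma}.
\]

\paragraph{The method.}
The kernel $V$ is the response of one particle to the noise of another. It solves a linear mean-field equation in which the second particle acts as a common noise. Inserting the expansion into \eqref{particles} leaves a residual that is quadratic in the response, so a fourth moment of $V$ gives the order $1/n$. We derive this moment from a conditional $L^2$ estimate, on any horizon. Higher corrections solve the same linear equation with more particles in the common noise. Under volatility control $V$ may have few moments beyond the second, and this produces the anomalous exponents.

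\paragraph{Scope.}
The metric $\mathsf d_{m,n}$ is a smooth one. The order $m/n$ is false for the Wasserstein distance under our hypotheses, and also for merely Lipschitz generators (Example \ref{sharp}). We control $Z$ in $L^2(dt)$ and not at a fixed time. Our interactions do not include every Lions-smooth function of the measure. The coefficients in Theorem \ref{anom} are irregular in $(t,\omega)$, and we do not decide whether smooth Markovian data can show the same effect.

\subsection{Related literature}

The closest work is that of Gao, Hu and Wen \cite{GHW}. For deterministic coefficients and an autonomous forward equation, they use a classical decoupling field to prove the weak order $1/n$ for time marginals of a fixed number of particles. They note that path functionals and growing $m$ are not covered. They also obtain a sharp Wasserstein estimate under a cancellation condition. For random coefficients they give coupling estimates. Like them, and like Germain, Pham and Warin \cite{GPW}, we compare the particles with an approximate solution. Ours is not built from a decoupling field.

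Earlier, Buckdahn, Djehiche, Li and Peng \cite{BDLP} proved the rate $n^{-1/2}$ and a central limit theorem for a decoupled approximation scheme. Lauri\`ere and Tangpi \cite{LT} gave coupling estimates for interacting BSDEs. Rates for non-Markovian games appear in Possama\"i and Tangpi \cite{PT}, and rates for games with controlled volatility in Jackson and Tangpi \cite{JT} and Bayraktar and Horikawa \cite{BH}. These rates do not go beyond the order $n^{-1/2}$. With a smooth master equation, Delarue, Lacker and Ramanan \cite{DLR} obtain a central limit theorem for games, and Arnese and Lacker \cite{AL} obtain sharp entropy bounds.

For forward systems, the order $m/n$ in total variation is due to Lacker \cite{La}. Expansions in $1/n$ were obtained by Chassagneux, Szpruch and Tse \cite{CST}, and optimal correlation bounds by Paul, Pulvirenti and Simonella \cite{PPS}, Duerinckx \cite{Du}, and Hess-Childs and Rowan \cite{HCR}. These works concern initial value problems.

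Several of our tools are borrowed. Expansions in independent inputs go back to Hoeffding \cite{Ho}, and for interacting diffusions to Tanaka \cite{Ta}. Monotonicity and continuation come from Hu and Peng \cite{HP} and Peng and Wu \cite{PW}. Meng and Yang \cite{MY} passed from $L^2$ to $L^p$ estimates for equations without mean-field terms. The resampling in the appendix follows Geiss and Ylinen \cite{GY}, and the counting of cumulants is as in Janson \cite{Ja}. The martingale in Section \ref{sec6} is modelled on the staircase laminates of Astala, Faraco and Sz\'ekelyhidi \cite{AFS}.

\paragraph{Organization of the paper.}
Section \ref{sec2} fixes notation, and Section \ref{sec3} proves the stability estimates. Sections \ref{sec4} and \ref{sec5} contain the first-order and higher-order results. Section \ref{sec6} constructs the anomalous rates. The appendix proves a regularity lemma used in Section \ref{sec5}.

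\section{Preliminaries}\label{sec2}

We treat all equations at once by working in a \emph{frame}. This is one of the following spaces, with filtration $(\cF_t)$, a distinguished coordinate $\omega=(\xi,W)$, the Brownian motion $B=(W,W^0)$, and an averaging operator $\Pi$.
\begin{itemize}
\item The \emph{particle frame} carries $\omega^0,\dots,\omega^n$ and an independent uniform index $I\in\{1,\dots,n\}$, known at time $0$. Here $\omega=\omega^I$, and $\Pi$ averages over $I$.
\item The \emph{product frame of rank $r\ge0$} carries $\omega^0$, $\omega$, and $r$ further independent copies of $\omega$. Here $\Pi$ integrates out $\omega$.
\item The \emph{frozen version} of either frame is the same space with $\Pi$ equal to the identity.
\end{itemize}
Let $(\cG_t)$ be the filtration generated by the variables that are not averaged. Then $\Pi=\E[\,\cdot\mid\cG_T]$, and $\Pi\eta=\E[\eta\mid\cG_t]$ if $\eta$ is $\cF_t$-measurable.

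In a frame we consider processes $U=(X,Y,Z)$ satisfying
\begin{equation}\label{gen}
\begin{aligned}
dX&=(\Delta_b+g_b)\,dt+(\Delta_\sigma+g_\sigma)\,dB,\\
dY&=-(\Delta_f+g_f)\,dt+Z\,dB+dN,\qquad Y_T=\Delta_h+g_h,
\end{aligned}
\end{equation}
where $N$ is a martingale orthogonal to $B$ with $N_0=0$. We regard $N$ as part of $U$, and call $\Delta$ the \emph{increments} and $g$ the \emph{sources}. Write
\[
F[U]=F\big(U,\Pi\kappa_F(U)\big).
\]
With $\Delta_F=F[U]$ and $g=0$, system \eqref{gen} is \eqref{particles} in the particle frame, and the limit equation in the product frame of rank $0$. Set
\begin{align*}
\mathsf S_t(U)^2&=\sup_{t\le u\le T}(|X_u|^2+|Y_u|^2)+\int_t^T|Z_u|^2du+\langle N\rangle_T-\langle N\rangle_t,\\
|g|^2&=|g_h|^2+\Big(\int_0^T(|g_b|+|g_f|)\,dt\Big)^2+\int_0^T|g_\sigma|^2dt .
\end{align*}
We write $\|U\|_p$ and $\|g\|_p$ for the $L^p$ norms of $\mathsf S_0(U)$ and $|g|$.

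Let $\fE=C([0,T];\R^d)\times C([0,T];\R^k)\times L^2([0,T];\R^{k\times q})$. All products, including $\fE^m$, carry the $\ell^2$ sum of the norms of their factors. Let $\mathcal T_m$ be the set of differentiable $\varphi:\fE^m\to\R$ such that $\|D\varphi\|\le1$ and $D\varphi$ is $1$-Lipschitz. Define
\[
\mathsf d_{m,n}=\sup_{\varphi\in\mathcal T_m}\big|\E\varphi(\Theta^1,\dots,\Theta^m)-\E\varphi(\bT^1,\dots,\bT^m)\big| .
\]
Up to constants independent of $m$, this controls smooth tests of $(X,Y)$ at a fixed time and time integrals of smooth tests of $Z$.

We use two classical inequalities. The first is the Garsia--Neveu lemma \cite[Chapter VI]{DM}. If $A$ is continuous, adapted and nondecreasing on $[s,e]$, $\eta\ge0$, and $\E[A_e-A_t\mid\cG_t]\le\E[\eta\mid\cG_t]$ for all $t\in[s,e]$, then
\begin{equation}\label{garsia}
\|A_e-A_s\|_p\le p\|\eta\|_p,\qquad p\ge1 .
\end{equation}
For the second, call a function $K$ on the product frame of rank $r$ \emph{centered} if its integral in each of the $r$ further coordinates vanishes. If $K$ is centered and Hilbert-valued, $p\ge2$, and $i\notin S\subset\{1,\dots,n\}$, then
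\begin{equation}\label{ustat}
\Big\|\sum_{j_1,\dots,j_r\in S\text{ distinct}}K(\omega^0,\omega^i,\omega^{j_1},\dots,\omega^{j_r})\Big\|_p\le C_{p,r}|S|^{r/2}\|K\|_p .
\end{equation}
This follows by induction on $r$ from Burkholder's inequality, since the sum is a martingale in its largest index.

Constants $C$ never depend on $n$ or $i$. Outside Section \ref{sec5} they do not depend on $m$.

\section{Well-posedness and stability estimates}\label{sec3}

\begin{assumption}\label{A1}
For all $(t,\omega^0,\omega)$, the maps $F$ and $\kappa_F$ are differentiable in $(\theta,a)$. Their derivatives are bounded by a constant $K_0$ and are $K_0$-Lipschitz. The variables $x_0$, $F(0,0)$ and $\kappa_F(0)$ are in $L^4$, with respect to $dt\otimes d\mathbb P$ for the running coefficients.
\end{assumption}

\begin{assumption}\label{A2}
One of the following holds.
\begin{enumerate}
\item[\rm(D)] The maps $b,\sigma,\kappa_b,\kappa_\sigma$ do not depend on $(y,z)$.
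\item[\rm(M)] We have $k=d$, and the following holds for each $(t,\omega^0)$. Let $(\omega,\theta,\theta')$ have any law under which $\theta$, $\theta'$ and $\kappa_F(\omega,0)$ are square integrable. Put $(x,y,z)=\theta-\theta'$ and
\[
\Delta_F=F\big(\omega,\theta,\E\kappa_F(\omega,\theta)\big)-F\big(\omega,\theta',\E\kappa_F(\omega,\theta')\big).
\]
Then
\begin{equation}\label{mono}
\begin{gathered}
\fm:=\E[\Delta_f\cdot x-\Delta_b\cdot y-\Delta_\sigma\cdot z]\ge0,\qquad \E[\Delta_h\cdot x]\ge0,\\
\E[|\Delta_b|^2+|\Delta_\sigma|^2]\le K_0(\fm+\E|x|^2).
\end{gathered}
\end{equation}
\item[\rm(S)] Assumption \ref{A3} below holds, and $T\le T_0$, where $T_0=T_0(K_0)\in(0,1]$ is fixed in the proof of Lemma \ref{L2}.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A3}
The maps $\sigma$ and $\kappa_\sigma$ do not depend on $z$.
\end{assumption}

Assumptions \ref{A1} and \ref{A2} are in force from now on. Assumption \ref{A3} is automatic in cases (D) and (S), where $f$ may depend nonlinearly on $Z$ and its law. Case (M) is the situation of displacement monotone games, including games with controlled volatility.

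Let $U^F$ denote the components of $U$ on which $F$ or $\kappa_F$ is allowed to depend. Thus $U^h=X_T$, and $U^\sigma$ does not contain $Z$ under Assumption \ref{A3}. Put $K_1=K_0+K_0^2$. We call increments $\Delta$ \emph{admissible} for $U$ if
\[
|\Delta_F|\le K_1(|U^F|+\Pi|U^F|)
\]
and, in case (M), \eqref{mono} holds with $\Pi$ in place of $\E$ and $U$ in place of $(x,y,z)$. We say that they \emph{split} if $\Delta=\Delta'+\Delta''$, where $\Delta'$ is admissible for $U$ in the frozen frame and $|\Delta''_F|\le K_1\Pi|U^F|$.

\begin{lemma}\label{L2}
Let $U$ be a square-integrable solution of \eqref{gen} with admissible increments. Then, for every $t$,
\[
\E[\mathsf S_t(U)^2\mid\cG_t]\le C\,\E[|X_t|^2+|g|^2\mid\cG_t].
\]
\end{lemma}

\begin{proof}
On $[t,T]$, the hypotheses are preserved when $U,\Delta,g$ are multiplied by the indicator of a set in $\cG_t$. So it suffices to prove the estimate without conditioning. Put
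\[
S=\|\mathsf S_t(U)\|_2,\qquad D=\|X_t\|_2+\|g\|_2,\qquad M=\big\|\sup_{[t,T]}|X|\big\|_2 .
\]
Since $\Pi$ is a contraction on $L^2$, the usual energy estimate for the backward equation gives $S\le C(M+D)$. It remains to bound $M$.

In case (D), Gronwall's lemma gives $M\le CD$. In case (S), $\Delta_\sigma$ is controlled by $X$ and $Y$, so $M\le C(D+\sqrt T\,S)$. The last term is absorbed if $T_0$ is small enough.

In case (M), It\^o's formula for $X\cdot Y$ gives
\[
\E\int_t^T\fm_u\,du=\E[X_t\cdot Y_t]-\E[X_T\cdot(\Delta_h+g_h)]+\E\int_t^T(g_b\cdot Y-g_f\cdot X+g_\sigma\cdot Z)\,du\le CDS .
\]
The last inequality in \eqref{mono} and Gronwall's lemma then yield $M^2\le C(D^2+DS)$. Hence $S\le CD$.
\end{proof}

The next lemma is where Assumption \ref{A3} matters.

\begin{lemma}\label{Lp}
In Lemma \ref{L2}, suppose also that Assumption \ref{A3} holds and that the increments split. Then, for $p>2$,
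\[
\|U\|_p\le C_p(\|X_0\|_p+\|g\|_p).
\]
The same estimate holds on every interval $[t,T]$.
\end{lemma}

\begin{proof}
The process $A_t=\Pi\sup_{u\le t}|X_u|^2$ is continuous, nondecreasing and $(\cG_t)$-adapted. Let $t\le e\le t+\tau$, with $\tau\le1$. Since $\Delta_\sigma$ is controlled by $X$ and $Y$, Lemma \ref{L2} gives
\[
\E\Big[\sup_{[t,e]}|X-X_t|^2\Bigm|\cG_t\Big]\le C\,\E[\tau\,\mathsf S_t(U)^2+|g|^2\mid\cG_t]\le C\tau A_t+C\,\E[|g|^2\mid\cG_t].
\]
Using $|u+v|^2\le(1+\sqrt\tau)|u|^2+(1+\tau^{-1/2})|v|^2$, we obtain
\[
\E[A_e-A_t\mid\cG_t]\le C\sqrt\tau\,A_t+C_\tau\E[|g|^2\mid\cG_t].
\]
For $M>0$ put $A^M=A\wedge M$. By separating the events $\{A_t<M\}$ and $\{A_t\ge M\}$, we get
\[
\E[A^M_e-A^M_t\mid\cG_t]\le\E[C\sqrt\tau\,A^M_e+C_\tau|g|^2\mid\cG_t].
\]
Apply \eqref{garsia} with exponent $p/2$ on an interval $[s,e]$ of length at most $\tau$. For $\tau=\tau(p)$ small, this gives
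\[
\|A^M_e\|_{p/2}\le2\|A^M_s\|_{p/2}+C_p\|g\|_p^2 .
\]
Iterating and letting $M\to\infty$, we find $\|A_T\|_{p/2}\le C_p(\|X_0\|_p^2+\|g\|_p^2)$.

By Lemma \ref{L2}, $\E[\mathsf S_t(U)^2\mid\cG_t]\le C\,\E[A_T+|g|^2\mid\cG_t]$. Doob's inequality and \eqref{garsia} therefore show that
\[
\Lambda=\sup_t\Pi(|X_t|^2+|Y_t|^2)+\Pi\Big(\int_0^T|Z|^2dt+\langle N\rangle_T\Big)
\]
satisfies $\|\Lambda\|_{p/2}\le C_p(\|X_0\|_p^2+\|g\|_p^2)$.

Finally, move $\Delta''$ into the sources, where it has size at most $C\Lambda^{1/2}$. Apply what we have proved to $\Delta'$ in the frozen frame. There $\Lambda=\mathsf S_0(U)^2$, which gives the claim.
\end{proof}

The next result gives in particular the existence of $\bT$. In a product frame, a bar denotes evaluation at $(\bT,\bar A_F)$, and $\bar\kappa_F'$ is the derivative of $\kappa_F$ in $\theta$ at $\bT$. The \emph{linearized system} is \eqref{gen} with increments
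\[
\mathsf L_FU=\bar F_\theta U+\bar F_a\,\Pi[\bar\kappa'_FU].
\]

\begin{proposition}\label{wp}
\begin{enumerate}
\item[\rm(i)] In the particle frame or a product frame, let $U,U'$ be square integrable. Then $F[U]-F[U']$ is admissible for $U-U'$ and splits. System \eqref{gen} with $\Delta_F=F[U]$ has a unique square-integrable solution for all square-integrable $X_0$ and $g$.
\item[\rm(ii)] In a product frame, $\mathsf L_FU$ is admissible for $U$ and splits, with $\Delta'_F=\bar F_\theta U$. The linearized system is uniquely solvable in the same sense.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Lipschitz bounds are clear. In case (M), apply the assumption to the conditional law of $(\omega,U_t,U'_t)$ given $\cG_T$.

For the splitting, take $\Delta'_F=F(U,A_F)-F(U',A_F)$ with $A_F=\Pi\kappa_F(U)$. In case (M), let $\pi$ be the conditional law of $(\omega,U_t,U_t)$, and fix a point $(\omega_*,\theta,\theta')$. Apply \eqref{mono} to $(1-\epsilon)\pi+\epsilon\delta_{(\omega_*,\theta,\theta')}$. The part $\pi$ contributes nothing to the inner products or to $\E|x|^2$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives \eqref{mono} pointwise, with the statistics fixed at $A_F$. The terminal condition is treated in the same way.

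Uniqueness follows from Lemma \ref{L2}. For existence, consider the system with coefficients $\lambda F$, $0\le\lambda\le1$, and arbitrary sources. Differences are admissible with the same constants, and the case $\lambda=0$ is solved by conditional expectation. Suppose the system is solvable for $\lambda$. Send $U$ to its solution with sources $g+\vartheta F[U]$. By Lemma \ref{L2}, this map is a contraction for $\vartheta\le\vartheta_0$, with $\vartheta_0>0$ independent of $\lambda$. Its fixed point solves the system for $\lambda+\vartheta$. Finitely many steps reach $\lambda=1$.

(ii) In a product frame $\Pi\kappa_F(\bT)=\bar A_F$. Apply (i) to the pair $\bT+\epsilon U$, $\bT$, and apply the pointwise inequalities at $\bar A_F$ to the same pair. Divide the increments by $\epsilon$ and let $\epsilon\to0$, using dominated convergence. Solvability follows by the same continuation argument.
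\end{proof}

Thus \eqref{particles} and its limit are well posed, and the particles are exchangeable. Under Assumption \ref{A3}, write $F[U]=(F[U]-F[0])+F[0]$. Lemma \ref{Lp} then bounds $\|\Theta^i\|_p$ and $\|\bT\|_p$ uniformly in $n$, for $p=4$, and for every $p$ if the data have all moments.

\section{Sharp propagation of chaos on path space}\label{sec4}

Work in the product frame of rank one, with further coordinate $\omega'=(\xi',W')$. Put
\[
\chi_F(\omega^0,\omega')=\kappa_F\big(\omega',\bT(\omega^0,\omega')\big)-\bar A_F .
\]
Let $V$ solve the linearized system with initial value $0$ and sources $\bar F_a\chi_F$. Its orthogonal martingale has the form $\int V^\circ dW'$. Define
\[
\zeta_F=\chi_F+\Pi[\bar\kappa_F'V],\qquad V^{ij}=V(\omega^0,\omega^i,\omega^j),\qquad\zeta_F^j=\zeta_F(\omega^0,\omega^j).
\]

\begin{lemma}\label{resp}
The kernels $V$ and $\zeta_F$ are centered. If $i\notin S$, then
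\begin{equation}\label{sumV}
\Big\|\sum_{j\in S}V^{ij}\Big\|_p\le C|S|^{1/2}
\end{equation}
for $p=2$. Under Assumption \ref{A3}, this also holds for $p=4$. In that case $\zeta_b,\zeta_f\in L^4(\Omega;L^2(dt))$, $\zeta_\sigma\in L^4(dt\otimes d\mathbb P)$ and $\zeta_h\in L^4$.
\end{lemma}

\begin{proof}
Integrate the equation for $V$ over $\omega'$. The sources and the integral against $W'$ vanish. The result solves the linearized system with zero data, so it is zero. Hence $V$ and $\zeta_F$ are centered.

Under Assumption \ref{A3} we have $\|\bT\|_4<\infty$, so $\chi_F$ has the integrability stated for $\zeta_F$. Lemma \ref{Lp} gives $\|V\|_4<\infty$, and the claims on $\zeta_F$ follow.

The sum in \eqref{sumV} solves \eqref{gen} for particle $i$, with increments $\bar F^i_\theta U$ and sources $\bar F^i_a\sum_{j\in S}\zeta_F^j$. Bound the sources by \eqref{ustat}, applied in $\cH$ or $L^2([0,T];\cH)$. Then use Lemma \ref{L2} or Lemma \ref{Lp} in the frozen frame.
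\end{proof}

\begin{theorem}\label{first}
Put $\delta^i=n^{-1}\sum_{j\ne i}V^{ij}$. There are numbers $\varepsilon_n\ge1/n$ with $\sqrt n\,\varepsilon_n\to0$ such that
\begin{equation}\label{exp1}
\|\Theta^i-\bT^i-\delta^i\|_2\le\varepsilon_n,\qquad1\le i\le n.
\end{equation}
Under Assumption \ref{A3} one can take $\varepsilon_n=C/n$.

If each equation in \eqref{particles} is perturbed by sources with $\|g^i\|_2\le e$, then every square-integrable solution satisfies \eqref{exp1} with $\varepsilon_n+Ce$ in place of $\varepsilon_n$.
\end{theorem}

The norm in \eqref{exp1} includes the off-diagonal integrands. By exchangeability, $nZ^{i,j}\to V^\circ(\omega^0,\omega^i,\omega^j)$ in $L^2(dt\otimes d\mathbb P)$. So $V^\circ$ plays the part that the measure derivative of the decoupling field plays in \cite{GHW}.

\begin{proof}
\emph{Step 1: the residual.} Let $\tilde\Theta^i=\bT^i+\delta^i$, and put
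\[
\tilde A_F=\frac1n\sum_l\kappa^l_F(\tilde\Theta^l),\qquad\alpha_F=\frac1n\sum_j\zeta^j_F .
\]
By the equations for $\bT$ and $V$, the family $\tilde\Theta$ solves \eqref{particles} with sources
\begin{equation}\label{res}
\tilde g^i_F=\bar F^i+\bar F_\theta^i\delta^i+\bar F^i_a\Big(\alpha_F-\frac{\zeta^i_F}n\Big)-F^i(\tilde\Theta^i,\tilde A_F).
\end{equation}
Let $\psi(u)=\min(|u|,|u|^2)$. Taylor's formula for $\kappa_F$ gives
\[
\tilde A_F=\bar A_F+\frac1n\sum_j\chi_F^j+\frac1{n^2}\sum_{l\ne j}(\bar\kappa_F')^lV^{lj}+\rho,\qquad|\rho|\le\frac Cn\sum_l\psi\big((\delta^l)^F\big).
\]
Write $\eta=\Pi[\bar\kappa'_FV]=\zeta_F-\chi_F$. The double sum, with its factor $n^{-2}$, equals
\begin{equation}\label{hoef}
\frac{n-1}{n^2}\sum_j\eta^j+\frac1{n^2}\sum_{l\ne j}\big((\bar\kappa_F')^lV^{lj}-\eta^j\big).
\end{equation}
Each summand in the last sum has mean zero in $\omega^l$ and in $\omega^j$. Summands with different sets $\{l,j\}$ are therefore orthogonal, and the last term in \eqref{hoef} has $L^2$ norm at most $C/n$. It follows that
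\[
\tilde A_F=\bar A_F+\alpha_F+\rho+O_{L^2}(1/n).
\]
Here $L^2$ refers to $dt\otimes d\mathbb P$ for the running coefficients.

In \eqref{res}, replace $\tilde A_F$ by $\bar A_F+\alpha_F$ using the Lipschitz bound, and then expand $F$. We obtain
\begin{equation}\label{res2}
|\tilde g^i_F|\le C\Big(\psi\big((\delta^i)^F\big)+\psi(\alpha_F)+\frac1n\sum_l\psi\big((\delta^l)^F\big)\Big)+O_{L^2}(1/n).
\end{equation}

\emph{Step 2: its size.} Suppose Assumption \ref{A3} holds, and use $\psi(u)\le|u|^2$. For $b$ and $f$ the source norm involves $L^1(dt)$. Lemma \ref{resp} and \eqref{ustat} give
\[
\Big\|\int_0^T(|\delta^i_t|^2+|\alpha_{F,t}|^2)\,dt\Big\|_2\le\frac Cn,\qquad F=b,f .
\]
For $\sigma$ and $h$, only the $X$ and $Y$ components of $\delta^i$ occur. Their suprema have $L^4$ norm at most $Cn^{-1/2}$. The same bound holds for $\alpha_\sigma$ in $L^4(dt\otimes d\mathbb P)$ and for $\alpha_h$ in $L^4$. Hence $\|\tilde g^i\|_2\le C/n$.

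In general, each argument of $\psi$ in \eqref{res2} has the form $n^{-1}\sum_jK^j$ with a centered kernel $K\in L^2$. Given $\epsilon>0$, truncate and recenter to write $K=K'+K''$, with $K'$ bounded, both parts centered, and $\|K''\|_{L^2}\le\epsilon$. Since $\psi(u+v)\le4(|u|^2+|v|)$, inequality \eqref{ustat} gives
\[
\Big\|\psi\Big(\frac1n\sum_jK^j\Big)\Big\|_{L^2}\le\frac{C_\epsilon}n+\frac{C\epsilon}{\sqrt n}.
\]
Hence $\|\tilde g^i\|_2=o(n^{-1/2})$.

\emph{Step 3: stability.} Lemma \ref{L2} in the particle frame bounds $n^{-1}\sum_i\|\Theta^i-\tilde\Theta^i\|_2^2$ by $C(\|\tilde g^1\|_2+e)^2$. Now split the increments and move $\Delta''$ into the sources. Its bound $K_1\Pi|(\Theta-\tilde\Theta)^F|$ does not depend on $I$, and is controlled by the average just estimated. Lemma \ref{L2} in the frozen frame, conditioned on $\{I=i\}$, gives the estimate for each $i$.
\end{proof}

\begin{theorem}\label{weak}
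For $1\le m\le n$,
\[
\mathsf d_{m,n}\le C\frac mn+\sqrt m\,\varepsilon_n .
\]
In particular $\mathsf d_{m,n}=o(n^{-1/2})$ for fixed $m$. Under Assumption \ref{A3}, $\mathsf d_{m,n}\le Cm/n$ for all $m\le n$.
\end{theorem}

\begin{proof}
Let $\varphi\in\mathcal T_m$, and use bold letters for the first $m$ particles. By \eqref{exp1},
\[
\E|\varphi(\boldsymbol\Theta)-\varphi(\bar{\boldsymbol\Theta}+\boldsymbol\delta)|\le\sqrt m\,\varepsilon_n .
\]
By \eqref{sumV},
\[
\E|\varphi(\bar{\boldsymbol\Theta}+\boldsymbol\delta)-\varphi(\bar{\boldsymbol\Theta})-D\varphi(\bar{\boldsymbol\Theta})\boldsymbol\delta|\le\tfrac12\E\|\boldsymbol\delta\|^2\le Cm/n .
\]
The functional $D\varphi(\bar{\boldsymbol\Theta})$ depends only on $\omega^0,\dots,\omega^m$. Since $V$ is centered, the terms $V^{ij}$ with $j>m$ contribute nothing to the expectation of $D\varphi(\bar{\boldsymbol\Theta})\boldsymbol\delta$. By \eqref{sumV} again,
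\[
|\E D\varphi(\bar{\boldsymbol\Theta})\boldsymbol\delta|\le\frac1n\Big(\sum_{i\le m}\Big\|\sum_{j\le m,\,j\ne i}V^{ij}\Big\|_2^2\Big)^{1/2}\le C\frac mn .\qedhere
\]
\end{proof}

\begin{corollary}[Fluctuations]
Let $\varphi\in\mathcal T_1$ and $\bar\varphi=\E[\varphi(\bT^1)\mid\omega^0]$. For $i\ne j$, define
\[
\Phi^j=\varphi(\bT^j)-\bar\varphi+\E[D\varphi(\bT^i)V^{ij}\mid\omega^0,\omega^j].
\]
Then
\[
\E\Big|\frac1n\sum_i\varphi(\Theta^i)-\bar\varphi-\frac1n\sum_j\Phi^j\Big|\le C\varepsilon_n .
\]
Hence $\sqrt n\,\big(n^{-1}\sum_i\varphi(\Theta^i)-\bar\varphi\big)$ converges in law to a variable which, given $\omega^0$, is centered Gaussian with variance $\E[(\Phi^1)^2\mid\omega^0]$. Assumption \ref{A3} is not needed.
\end{corollary}

\begin{proof}
As in the last proof, $\varphi(\Theta^i)=\varphi(\bT^i)+D\varphi(\bT^i)\delta^i+O_{L^1}(\varepsilon_n)$. Average over $i$ and decompose the double sum as in \eqref{hoef}. Given $\omega^0$, the $\Phi^j$ are i.i.d.\ and centered, so the classical central limit theorem applies.
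\end{proof}

For an application, let player $i$ choose a square-integrable process $u^i$, adapted to all the noises. The state and the cost are
\[
dX^i=u^i\,dt+\sigma^i_t\,dB^i,\qquad
\E\Big[\int_0^T\Big(\tfrac12|u^i|^2+c^i(X^i,A^n_f)\Big)dt+G^i(X^i_T,A^n_h)\Big].
\]
Here $\sigma$ is exogenous and may be degenerate, and $\kappa_f,\kappa_h$ depend on $\theta$ only through $x$.

\begin{corollary}[Open-loop Nash equilibria]
Suppose that the costs are integrable at zero and continuously differentiable in $(x,a)$, with $\partial_ac$ and $\partial_aG$ bounded. Suppose that $b=-y$, $\sigma$, $f=\partial_xc$ and $h=\partial_xG$ satisfy Assumption \ref{A1}. Assume displacement monotonicity: $\E[\Delta_f\cdot x]\ge0$ and $\E[\Delta_h\cdot x]\ge0$, in the notation of {\rm(M)}.

Then, for every open-loop Nash equilibrium and all $m\le n$, the law of $(X^i,u^i)_{i\le m}$ is within $Cm/n$ of the law of $(\bar X^i,-\bar Y^i)_{i\le m}$, when tested against $\mathcal T_m$.
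\end{corollary}

\begin{proof}
Differentiating the cost in $u^i$ gives $u^i=-Y^i$. Here $\Theta$ solves \eqref{particles} with sources $n^{-1}(\partial_x\kappa_f)^*\partial_ac$ and $n^{-1}(\partial_x\kappa_h)^*\partial_aG$, which are bounded by $C/n$. Condition (M) holds, since $\fm\ge\E|y|^2$. Use the last part of Theorem \ref{first} in the proof of Theorem \ref{weak}.
\end{proof}

\begin{example}\label{sharp}
We start from the model in \cite[Example 4.1]{GHW}: $X^i=W^i$, $f=0$, $h=a$ and $\kappa_h=x$. Then $\bar Y=0$ and $Y^i=n^{-1}\sum_jW^j$. Testing with $\varphi=(1+\sum_{i\le m}|y^i_T|^2)^{1/2}$ gives $\mathsf d_{m,n}\ge cm/n$ for all $m\le n$. The quadratic Wasserstein distance is of order $(m/n)^{1/2}$.

Now take $f=|y|$ instead. By homogeneity $Y^i=n^{-1/2}\hat Y$, where $\hat Y$ solves the BSDE with generator $|y|$ whose terminal value is the Brownian motion $n^{-1/2}\sum_jW^j$ at time $T$. Thus $Y^i_0=n^{-1/2}\E\int_0^T|\hat Y|dt$, while $\bar Y=0$. So differentiability cannot be dropped from Assumption \ref{A1}.
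\end{example}

\section{Higher-order propagation of chaos}\label{sec5}

In this section Assumption \ref{A3} holds and $n$ is large. Constants may depend on $m$, on the test functions and on the order of the expansion.

\begin{assumption}\label{A4}
The maps $F$ and $\kappa_F$ are smooth in $(\theta,a)$, and their derivatives of each positive order are bounded. The variables $x_0$, $F(0,0)$ and $\kappa_F(0)$ have moments of all orders, uniformly in $t$. For each $l\ge0$, replacing $(W^0,W)$ by other paths changes $D^lF$ and $D^l\kappa_F$ by at most $C_l(1+|\theta|+|a|)$ times the uniform distance between the paths.
\end{assumption}

The last condition is empty for deterministic coefficients.

\begin{theorem}\label{all}
Let Assumption \ref{A4} hold. Let $\varphi:\fE^m\to\R$ and $\varphi_1,\dots,\varphi_m:\fE\to\R$ be smooth, with bounded derivatives of each positive order.
\begin{enumerate}
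\item[\rm(i)] There are constants $c_l$, with $c_0=\E\varphi(\bT^1,\dots,\bT^m)$, such that for every $L\ge1$,
\[
\E\varphi(\Theta^1,\dots,\Theta^m)=\sum_{l=0}^{L-1}c_l\,n^{-l}+O(n^{-L}).
\]
\item[\rm(ii)] The joint cumulant given the common noise satisfies
\[
\E\big|\operatorname{cum}\big(\varphi_1(\Theta^1),\dots,\varphi_m(\Theta^m)\mid\omega^0\big)\big|\le Cn^{1-m}.
\]
\end{enumerate}
\end{theorem}

The order in (ii) is optimal. In Example \ref{sharp}, with $f=0$ and a general $\kappa_h$, the joint cumulant of $Y^1_T,\dots,Y_T^m$ is $n^{1-m}$ times the $m$th cumulant of $\kappa_h(W_T)$.

Higher Taylor terms contain high powers of the integrands, so we first need more than $L^2(dt)$ control of $Z$. A \emph{kernel} is a progressively measurable process, or a terminal variable, on a product frame. For $s<t$, let $K^{s,t}$ be the kernel $K$ evaluated after the increments of all Brownian motions on $(s,t]$ have been replaced by independent copies.

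Consider kernels with $\operatorname{ess\,sup}_u\|K_u\|_p<\infty$ for all $p<\infty$. Among them, define classes $\cS$, $\cR_1$ and $\cR_2$ by requiring, for all $p$ and all $s<t$,
\[
\cS:\ \ \sup_u\|K_u-K^{s,t}_u\|_p\le C_p\sqrt{t-s};\qquad
\cR_\nu:\ \ \big\|\,\|K-K^{s,t}\|_{L^\nu(du)}\big\|_p\le C_p\sqrt{t-s}.
\]
Then $\cS\subset\cR_2\subset\cR_1$.

Take a multilinear expression in members of one class, each evaluated at distinct coordinates, and integrate it over some coordinates. A finite sum of such expressions is called \emph{good} for $\sigma$ or $h$ if the class is $\cS$, and good for $b$ or $f$ if the class is $\cR_2$. Good kernels are stable under products and integration, because a product of integrals is an integral over independent coordinates.

By H\"older's and Jensen's inequalities, good kernels lie in $\cS$ in the first case and in $\cR_1$ in the second. For the latter, put the one factor that carries a difference in $L^2(du)$, and the product of the other factors in $L^2(du)$ as well. Finally, call $U$ \emph{regular} if $X,Y\in\cS$ and $Z\in\cR_2$.

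\begin{lemma}\label{reg}
The process $\bT$ is regular. So is the solution of the linearized system, in any product frame, with initial value $0$ and good sources.
\end{lemma}

The proof is in the appendix. By the first assertion and Assumption \ref{A4}, all derivatives of $F$ and $\kappa_F$ along the limit belong to $\cS$ for $F=\sigma,h$, and to $\cR_2$ for $F=b,f$.

For a centered kernel $K$ of rank $r$ and an integer $\ell\ge r$, define the \emph{term}
\[
[K]^i_\ell=n^{-\ell}\sum_{j_1,\dots,j_r\ne i\text{ distinct}}K(\omega^0,\omega^i,\omega^{j_1},\dots,\omega^{j_r}).
\]
Its \emph{order} is $s=2\ell-r$. By \eqref{ustat}, it is $O(n^{-s/2})$ in every $L^p$, for almost all times and uniformly in them.

Fix $L$. Let $\cU_s$ consist of finite sums of terms of order at least $s$, with good kernels independent of $n$, plus a remainder that is $O(n^{-L})$ in the same sense. In particular, every element of $\cU_{2L}$ is $O(n^{-L})$.

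\begin{lemma}\label{rules}
A product of elements of $\cU_s$ and $\cU_{s'}$ lies in $\cU_{s+s'}$. If $[K]_\ell$ has order $s$ and a good kernel, then
\[
\frac1n\sum_{l=1}^n[K]^l_\ell\in[\Pi K]^i_\ell+\cU_{s+1}.
\]
\end{lemma}

\begin{proof}
Remainders are handled by H\"older's inequality. Multiply two terms with parameters $(\ell,r)$ and $(\ell',r')$, and sort the summands by the pattern of indices that they share. Suppose that $c$ indices are shared. The product kernel is centered in all the other indices.

In each shared variable, write the kernel as its mean plus a centered part. Suppose the mean is taken in $c'\le c$ variables. Summing over those indices produces a polynomial in $n$ of degree $c'$. The resulting terms have rank and exponent
\[
r''=r+r'-c-c',\qquad \ell''\ge\ell+\ell'-c' .
\]
Hence $\ell''\ge r''$, and $2\ell''-r''\ge(2\ell-r)+(2\ell'-r')+c-c'$. This proves the first claim.

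For the second, write $K=\Pi K+(K-\Pi K)$. The average of the first part is $(1-r/n)n^{-\ell}$ times a sum of $\Pi K$ over $r$ distinct indices. The average of the second is $n^{-\ell-1}$ times a sum over $r+1$ distinct indices of a kernel centered in all of them, which has order $s+1$. These sums run over all of $\{1,\dots,n\}$. The tuples containing $i$ form terms with one index fewer and the same power of $n$, so their order is higher by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
\emph{Step 1: linearization.} Let $\delta$ be a finite sum of terms of positive order with regular kernels. Expand $\kappa_F$ around $\bT$, and then $F$ around $(\bT,\bar A_F)$, with Taylor remainders of degree $2L$. Lemma \ref{rules} shows that the statistic of $\bT+\delta$ lies in $\bar A_F+\cU_1$, and that
\begin{equation}\label{t0}
F^i[\bT+\delta]\in\bar F^i+\cU_1 .
\end{equation}
Here brackets after $F^i$ refer to the particle frame.

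Now add a term $[K]_\ell$ of order $s\ge1$, with $K$ regular. In the difference of the two Taylor polynomials, every nonlinear monomial contains one factor in $\cU_s$ and another in $\cU_1$. By Lemma \ref{rules}, the statistic changes by an element of $[\Pi(\bar\kappa'_FK)]_\ell+\cU_{s+1}$. Therefore
\begin{equation}\label{t1}
F^i\big[\bT+\delta+[K]_\ell\big]-F^i[\bT+\delta]\in[\mathsf L_FK]^i_\ell+\cU_{s+1}.
\end{equation}
For $F=\sigma,h$, only $X$ and $Y$ components occur, so all kernels are built from $\cS$.

\emph{Step 2: removing the residual.} By \eqref{t0}, $\bT$ solves \eqref{particles} with sources in $\cU_1$. Suppose that $\bT+\delta$ solves it with sources in $\cU_s$, and let $[G_F]_\ell$ be one of the source terms of order $s$.

Let $K$ solve the linearized system in the product frame of the same rank, with initial value $0$ and sources $-G_F$. It is regular by Lemma \ref{reg}. It is centered by the argument in Lemma \ref{resp}. The process $[K]^i_\ell$ has coefficients $[\mathsf L_FK-G_F]^i_\ell$, and its remaining martingale part is orthogonal to $B^i$. By \eqref{t1}, adding $[K]_\ell$ to $\delta$ removes $[G_F]_\ell$ from the sources and creates only elements of $\cU_{s+1}$.

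After finitely many such steps the sources lie in $\cU_{2L}$. Lemma \ref{L2} and exchangeability then give
\begin{equation}\label{expL}
\|\Theta^i-\bT^i-\delta^i\|_2\le Cn^{-L}.
\end{equation}
Each $[K]^i_\ell$ solves \eqref{gen} in the frozen frame, with increments $\bar F^i_\theta U$ and sources $[\bar F_a\Pi(\bar\kappa'_FK)-G_F]_\ell^i$. So Lemma \ref{Lp} gives $\|\delta^i\|_p\le C_pn^{-1/2}$ for all $p$.

\emph{Step 3: expectations.} By \eqref{expL} and Taylor's formula, $\varphi(\Theta^1,\dots,\Theta^m)$ equals, up to $O(n^{-L})$ in $L^2$, a finite sum of expressions
\begin{equation}\label{mon}
n^{-\ell}\sum_{J\in\{1,\dots,n\}^r}H_J,\qquad\ell\ge r .
\end{equation}
The variables $H_J$ are bounded in every $L^p$, uniformly in $J$. Each depends only on $\omega^0$, on $\omega^1,\dots,\omega^m$, and on the coordinates listed in $J$.

The expectation of $H_J$ depends only on the pattern of coincidences among the entries of $J$ and the labels $1,\dots,m$. The number of $J$ with a given pattern is a polynomial in $n$ of degree at most $r$. So the expectation of \eqref{mon} is a polynomial in $1/n$. This proves (i), since the coefficients of an asymptotic expansion are unique, and $c_0$ is identified by Theorem \ref{weak}.

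\emph{Step 4: cumulants.} Take $L=m$. Approximate each $\varphi_i(\Theta^i)$ by expressions \eqref{mon} with parameters $(\ell_i,r_i)$, whose summands $H_{i,J_i}$ depend only on $\omega^0$ and the coordinates in $\{i\}\cup J_i$. Both $\varphi_i(\Theta^i)$ and its approximation are bounded in every $L^p$. By multilinearity and H\"older's inequality, the conditional cumulant changes by $O(n^{-m})$ in $L^1$.

The conditional cumulant of $H_{1,J_1},\dots,H_{m,J_m}$ vanishes unless the intersection graph of the sets $\{i\}\cup J_i$ is connected. In that case their union has at most $\sum_i(r_i+1)-(m-1)$ elements, and $m$ of these are the labels $1,\dots,m$. So there are $O(n^{\sum r_i-m+1})$ such choices of $(J_1,\dots,J_m)$. Since $\sum\ell_i\ge\sum r_i$, (ii) follows.
\end{proof}

\section{Anomalous rates under volatility control}\label{sec6}

We now show that Assumption \ref{A3} cannot be removed from Theorem \ref{weak}.

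\begin{theorem}\label{anom}
For every $\gamma\in(1/2,1)$ there is a scalar system without common noise that satisfies Assumption \ref{A1} and condition {\rm(M)}, has coefficients smooth in $(\theta,a)$ with bounded derivatives of each positive order, and satisfies
\[
c\,n^{-\gamma}\le\E Y^1_0-\E\bar Y^1_0\le C\,n^{-\gamma},\qquad n\ge1,
\]
with $c>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a martingale with a heavy tail.} Let $p=2\gamma+1\in(2,3)$ and $\rho=2^{-p/2}<1/2$. Choose $\tau>0$ with $\rho(2+\tau)<1$ and $2\rho<1-\tau$. In $\R^2$ put
\[
P_0=(1,1),\qquad P_1=(2+\tau,1-\tau),\qquad Q_1=\frac{P_0-\rho P_1}{1-\rho},\qquad Q_2=\frac{P_1-2\rho P_0}{1-\rho}.
\]
All four points have positive coordinates. Start a chain at $P_0$, with the following moves.
\begin{itemize}
\item From $2^lP_0$ it moves to $2^lP_1$ with probability $\rho$. Otherwise it moves to $2^lQ_1$ and stops.
\item From $2^lP_1$ it moves to $2^{l+1}P_0$ with probability $\rho$. Otherwise it moves to $2^lQ_2$ and stops.
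\end{itemize}
The chain is a martingale. It reaches $2^lP_0$ with probability $2^{-pl}$, so it is bounded in $L^2$. Odd steps have slope $-\tau/(1+\tau)$, and even steps have slope $-(1+\tau)/\tau$.

Let $T=2$, and divide $[1,2)$ into consecutive intervals $I_1,I_2,\dots$. Decide step $l$ by an event of probability $\rho$ that depends on the increments of $W$ in $I_l$. Let $(\cX_2,\cY_2)$ be the final position, and let $(\cX_t,\cY_t)$ be its conditional expectation given $\cF_t$. Then
\[
(\cX_1,\cY_1)=(1,1),\qquad d\cY=-\beta_t\,d\cX,\qquad\cY_2=\lambda\cX_2 .
\]
Here $\beta_t$ is deterministic and takes two positive values, and $\lambda$ is a random variable taking two positive values. Let $\lambda_-$ be the smaller value of $\lambda$. We have $\cX_2>0$. The first coordinate of $Q_1$ is less than $1$, so
\begin{equation}\label{tail}
\mathbb P(x\cX_2\ge\tfrac12)\le Cx^p\quad(x>0),\qquad\mathbb P(x\cX_2\in[1,2])\ge cx^p\quad(0<x\le1).
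\end{equation}

\emph{Step 2: the system.} Let $\Gamma\ge0$ be smooth, supported in $[\frac12,4]$, positive on $[1,2]$, and such that $\Gamma''\ge-\lambda_-$. Let $\xi$ be standard normal, and take
\[
x_0=0,\qquad b=a\mathbf 1_{t<1},\qquad\kappa_b=\xi,\qquad\sigma=-\frac z{\beta_t}\mathbf 1_{t\ge1},\qquad f=0,\qquad h=\lambda x+\Gamma'(x).
\]
The other maps $\kappa_F$ are zero. In (M) we have $\Delta_b=0$ and $\fm=\mathbf 1_{t\ge1}\E|z|^2/\beta_t$, and $h$ is nondecreasing in $x$. So (M) holds. The limit is $\bT=0$.

In the particle system, $X^i_1=\bar\xi:=n^{-1}\sum_j\xi^j$, which has law $\mathcal N(0,1/n)$ and is known at time $0$. For $x\in\R$, let $(X^x,Y^x,Z^x)$ solve the one-particle system on $[1,2]$ with $X_1^x=x$. The value $Y^x_1$ is deterministic, and it is Lipschitz in $x$ by Lemma \ref{L2}. By uniqueness, $Y^i_0=Y^{x}_1|_{x=\bar\xi}$.

\emph{Step 3: a control problem.} For square-integrable adapted $u$, let $X_2=x+\int_1^2u\,dW$ and
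\[
J(x,u)=\E\Big[\frac12\int_1^2\beta_tu_t^2\,dt+\frac\lambda2X_2^2+\Gamma(X_2)\Big],\qquad v(x)=\inf_uJ(x,u).
\]
Put $u^x=-Z^x/\beta$. Convexity and the It\^o isometry give
\[
J(x',u)\ge J(x,u^x)+Y^x_1(x'-x)\qquad\text{for all }(x',u).
\]
So $v$ is convex and $Y_1^x$ is a subgradient at $x$. Since $Y_1^x$ is continuous in $x$, we have $v'(x)=Y^x_1$.

Write $d\cX=u^*dW$. By Step 1, $\E[\int_1^2\beta u^*u\,dt+\lambda\cX_2X_2]=x$ for every $(x,u)$. Completing the square gives
\[
J(x,u)=\frac{x^2}2+\E\Big[\frac12\int_1^2\beta_t(u_t-xu_t^*)^2dt+\frac\lambda2(X_2-x\cX_2)^2+\Gamma(X_2)\Big].
\]
Consequently $w(x)=v(x)-x^2/2$ satisfies
\[
\E\inf_{y\in\R}\Big\{\frac{\lambda_-}2(y-x\cX_2)^2+\Gamma(y)\Big\}\le w(x)\le\E\,\Gamma(x\cX_2).
\]
The infimum is nonnegative, and it is bounded below by a positive constant when $x\cX_2\in[1,2]$. With \eqref{tail}, we obtain
\[
w=0\ \text{ on }(-\infty,0],\qquad0\le w(x)\le Cx^p\ \text{ for }x>0,\qquad w(x)\ge cx^p\ \text{ for }0<x\le1 .
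\]
Gaussian integration by parts now gives
\[
\E Y^1_0=\E v'(\bar\xi)=\E w'(\bar\xi)=n\,\E[\bar\xi\,w(\bar\xi)]\asymp n^{1-(p+1)/2}=n^{-\gamma}.\qedhere
\]
\end{proof}

In this example the $X$ component of the response on $[1,2]$ is $\xi'\cX$. Its terminal value has finite moments exactly for orders below $2\gamma+1$. So Lemma \ref{Lp} also fails without Assumption \ref{A3}.

\appendix
\section{Proof of Lemma \ref{reg}}

Let $U=(X,Y,Z)$ be either $\bT$ or a solution of the linearized system with good sources. We treat $\bT$ first, and use its regularity in the second case. Lemma \ref{Lp} gives $\|U\|_p<\infty$ for all $p$.

Fix $s<t$, and let a prime denote the operation $K\mapsto K^{s,t}$. Enlarge each coordinate of the frame by the independent Brownian motion used for resampling, and let $\Pi$ also integrate out the one attached to $\omega$. The results of Section \ref{sec3} hold in this frame with the same proofs.

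We have $U=U'$ on $[0,s]$. The drifts of $X$ and $Y$ lie in $L^p(\Omega;L^2(du))$. By Assumption \ref{A3}, the diffusion coefficient of $X$ is bounded in $L^p$, uniformly in time. Hence
\begin{equation}\label{a1}
\|X_u-X_s\|_p\le C_p\sqrt{t-s},\qquad s\le u\le t .
\end{equation}
In particular $\|X_t-X'_t\|_p\le C_p\sqrt{t-s}$.

On $[t,T]$, both $U$ and $U'$ are driven by the same Brownian motion $B$. Their difference solves \eqref{gen} with increments $F[U]-F[U']$, or $\mathsf L_F(U-U')$, where the coefficients are evaluated at the original noise. The change of the coefficients is placed in the sources. We claim that these sources have norm at most $C_p\sqrt{t-s}$.

For $\bT$ this follows from Assumption \ref{A4} and H\"older's inequality. Indeed, the uniform distance between the original and resampled Brownian paths has $L^p$ norm at most $C_p\sqrt{t-s}$.

For the linearized system, the new sources are $g-g'$ together with products of the following form: a difference of $\bar F_\theta$, $\bar F_a$ or $\bar\kappa'_F$, times $(U')^F$, times bounded factors, with some factors under $\Pi$. The term $g-g'$ is controlled because $g$ is good. For $F=b,f$, we estimate the products in $L^1(du)$ by the Cauchy--Schwarz inequality, using that the coefficients belong to $\cR_2$. For $F=\sigma,h$, the coefficients belong to $\cS$ and only $X',Y'$ occur, whose suprema have all moments. This proves the claim.

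Lemma \ref{Lp} on $[t,T]$ now gives
\begin{equation}\label{a2}
\|\mathsf S_t(U-U')\|_p\le C_p\sqrt{t-s}.
\end{equation}
Conditioning $Y'_t$ on the original noises gives $\E[Y_t\mid\cF_s]$. By Jensen's inequality and \eqref{a2},
\[
\|Y_t-\E[Y_t\mid\cF_s]\|_p\le\|Y_t-Y_t'\|_p\le C_p\sqrt{t-s}.
\]
The drift of $Y$ over $[s,t]$ satisfies the same bound. Hence so does the increment of the martingale part of $Y$. The Burkholder--Davis--Gundy inequality yields
\begin{equation}\label{a3}
\Big\|\Big(\int_s^t|Z_u|^2du\Big)^{1/2}\Big\|_p+\sup_{s\le u\le t}\|Y_u-Y_s\|_p\le C_p\sqrt{t-s}.
\end{equation}
Divide the first term by $\sqrt{t-s}$ and let $t\downarrow s$. Lebesgue's differentiation theorem and Fatou's lemma give $\operatorname{ess\,sup}_s\|Z_s\|_p<\infty$.

Finally, \eqref{a1} and \eqref{a3} hold for both $U$ and $U'$, so they bound $U-U'$ on $[s,t]$. Estimate \eqref{a2} bounds it on $[t,T]$. Thus $X,Y\in\cS$ and $Z\in\cR_2$. \qed

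\end{document}
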